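\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Polya}{P\'{o}lya}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\MPG}{\mathrm{MPG}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}

\title{An exact \Polya-Gamma identity for\\ the multinomial logit likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We extend the \Polya-Gamma identity from two categories to any number $K$. The multinomial logit likelihood, with its link unchanged, is written as a mixture of Gaussians in all $K$ linear predictors at once. The result is an exact two-block Gibbs sampler whose latent variables cost $O(K)$ operations per multinomial trial, uniformly in the parameters, and whose spectral gap has a lower bound free of $K$. We also determine how efficient such a mixture can be. Its expected precision for a category is never below that of the one-category-at-a-time \Polya-Gamma update. For $K\ge3$ this bound cannot be met exactly, but one mixture meets it within an absolute constant for every category and every parameter value. The last statement holds for all multinomial sample sizes, and fails for real exponents tending to zero. As a by-product we find the exact worst-case spectral gap of the binary \Polya-Gamma sampler.

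A technical supplement at the end of the paper contains the three longer proofs.
\end{abstract}

\section{Introduction}

With a Gaussian prior, a binary logit model can be fitted by alternating two exact draws. The reason is Theorem 1 of \citet{psw}: for $a\in\R$ and $b>0$,
\begin{equation}\label{eq:psw}
\frac{e^{ax}}{(1+e^x)^b}=2^{-b}e^{(a-b/2)x}\,\E\big(e^{-\omega x^2/2}\big),\qquad \omega\sim\PG(b,0),
\end{equation}
and the conditional law of $\omega$ given $x$ is the \Polya-Gamma law $\PG(b,x)$.

The multinomial logit model has had no comparable treatment. Its likelihood is $e^{a^T\psi}/Z(\psi)^b$, where $\psi\in\R^K$ and $Z(\psi)=\sum_ke^{\psi_k}$. One can apply \eqref{eq:psw} to one category with the others held fixed, or one can change the link function. The first choice gives up the joint Gaussian update, and with it the ability to block, filter or marginalize across categories. The second gives up the model.

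In this paper we keep both. Let $\sigma(x)=1/(1+e^{-x})$. A \emph{trial at threshold} $c$ is a vector of $K$ independent Bernoulli variables with means $\sigma(\psi_k-c)$. It is \emph{accepted} if exactly one entry equals one, and \emph{rejected} otherwise. Let $A_c$ be the probability of acceptance.

\begin{definition}\label{def:mpg}
Let $K\ge2$, $b>0$ and $\psi\in\R^K$. A triple $(c,\kappa,\omega)\in\R\times\R^K\times(0,\infty)^K$ has the multinomial \Polya-Gamma distribution $\MPG(b,\psi)$ if it is generated as follows.
\begin{enumerate}
\item Draw independent $G_0,\dots,G_K\sim\mathrm{Ga}(2,1)$. Put $\Lambda=\sum_{k=1}^KG_ke^{\psi_k}$ and $c=\log(\Lambda/G_0)$. Draw a multinomial vector $m$ with total $2$ and cell probabilities $G_ke^{\psi_k}/\Lambda$.
\item Draw $N$ with $\bbP(N=n)=\frac{\Gamma(b+n)}{\Gamma(b)\,n!}A_c^b(1-A_c)^n$. Let $s$ be the sum of $N$ independent trials at threshold $c$, each conditioned on being rejected.
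\item Put $h_k=b+2+N+m_k$ and $\kappa_k=m_k+s_k-h_k/2$. Draw $\omega_k\sim\PG(h_k,\psi_k-c)$, independently over $k$.
\end{enumerate}
\end{definition}

The main result (Theorem \ref{thm:main}) is that, for all $a\in\R^K$ and $b>0$,
\begin{equation}\label{eq:main}
\frac{e^{a^T\psi}}{Z(\psi)^b}=K^{-b}\,\E\prod_{k=1}^K\exp\Big\{(a_k+\kappa_k+c\,\omega_k)\psi_k-\tfrac12\omega_k\psi_k^2\Big\},\qquad (c,\kappa,\omega)\sim\MPG(b,0),
\end{equation}
and that the conditional law of the latent variables given $\psi$ is $\MPG(b,\psi)$. The integrand is Gaussian in $\psi$ and factorizes over the categories.

Such an identity is useful only if the latent variables are cheap to draw and do not pin $\psi$ down too tightly. We prove three claims on these points.
\begin{enumerate}
\item A draw from $\MPG(b,\psi)$ uses at most $4b$ trials on average, whatever $K$ and $\psi$ are (Proposition \ref{prop:cost}).
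\item No Gaussian mixture can have a smaller expected precision for a category than the one-category-at-a-time \Polya-Gamma update (Theorem \ref{thm:lower}). For $b\ge1$, the mixture \eqref{eq:main} is within a factor of 32 of this bound for every category of probability at most $1/2$. A second mixture is within an absolute constant for all categories without exception. No such constant works as $b\to0$ (Theorem \ref{thm:sharp}).
\item The Gibbs sampler has spectral gap at least $1/(1+2\lambda)$, where $\lambda$ measures the size of the design relative to the prior. In the worst case no Gaussian mixture does better than $(2+o(1))\log\lambda/\lambda$ (Corollary \ref{cor:gap}).
\end{enumerate}
One caveat applies to the second claim. The second mixture is defined through stopped Brownian motions, and we do not give an efficient sampler for it. The mixture to implement is \eqref{eq:main}.

Section \ref{sec:dist} computes the law of the new family, and Section \ref{sec:da} derives the Gibbs sampler and compares it with earlier schemes. Section \ref{sec:sim} treats simulation. Section \ref{sec:eff} contains the optimality and convergence results, and Section \ref{sec:disc} lists what remains open.

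\section{The multinomial \Polya-Gamma distribution}\label{sec:dist}

\subsection{The joint density}

We use the following facts from \citet{psw}. The $\PG(h,x)$ law has density
\[
p(\omega\mid h,x)=\cosh^h(x/2)\,e^{-\omega x^2/2}\,p(\omega\mid h,0),
\]
it is additive in $h$, and its mean is $h\,v(x)$, where $v(x)=\tanh(x/2)/(2x)$ and $v(0)=1/4$. The function $v$ is even and decreasing in $|x|$. Since $y/(1+y)\le\tanh y\le\min(y,1)$ for $y\ge0$,
\begin{equation}\label{eq:v}
\frac1{4+2|x|}\le v(x)\le\min\Big\{\frac14,\frac1{2|x|}\Big\}\le\frac2{4+2|x|}.
\end{equation}

Write $u=e^{-c}$, $z_k=ue^{\psi_k}$ and $\Phi=\Phi(u)=\prod_k(1+z_k)^{-1}$. A trial takes the value $\epsilon\in\{0,1\}^K$ with probability $\Phi\prod_kz_k^{\epsilon_k}$. In particular
\begin{equation}\label{eq:A}
A_c=uZ\Phi .
\end{equation}

Given $G_1,\dots,G_K$, the pair $(u,m)$ has density $2u\prod_k(G_ke^{\psi_k})^{m_k}e^{-G_kz_k}/m_k!$. Now $\E(G_k^je^{-G_kz})=(j+1)!\,(1+z)^{-2-j}$ and $|du|=u\,dc$. So $(c,m)$ has density
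\begin{equation}\label{eq:cm}
2\prod_k\frac{(m_k+1)\,z_k^{m_k}}{(1+z_k)^{2+m_k}} .
\end{equation}
Let $d(N,s)$ count the $N\times K$ binary matrices that have column sums $s$ and no row sum equal to one. By \eqref{eq:A}, the conditional probability of $(N,s)$ is
\[
\frac{\Gamma(b+N)}{\Gamma(b)\,N!}\,(uZ\Phi)^b\;d(N,s)\,\Phi^N\prod_kz_k^{s_k}.
\]
Multiplying the last two displays gives the density of $(c,m,N,s)$:
\[
Z^be^{-bc}\,w(m,N,s)\prod_k\frac{z_k^{m_k+s_k}}{(1+z_k)^{h_k}},
\]
where the weight $w$ involves neither $\psi$ nor $c$. Finally, multiply by $\prod_kp(\omega_k\mid h_k,\psi_k-c)$. The hyperbolic cosines cancel the denominators. Summing over $(m,N,s)$, we find that $\MPG(b,\psi)$ is the law
\begin{equation}\label{eq:density}
Z(\psi)^b\,e^{-bc}\prod_k\exp\Big\{\kappa_k(\psi_k-c)-\tfrac12\omega_k(\psi_k-c)^2\Big\}\;dc\;\nu_b(d\kappa,d\omega),
\end{equation}
where $\nu_b=\sum_{m,N,s}w(m,N,s)\,\delta_\kappa\otimes\bigotimes_k2^{-h_k}\PG(h_k,0)$ does not depend on $\psi$.

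\subsection{Further properties}

Definition \ref{def:mpg} treats the categories symmetrically. Adding a constant to every $\psi_k$ adds the same constant to $c$ and leaves the law of $(\kappa,\omega)$ unchanged.

The threshold enters \eqref{eq:density} quadratically, so it can be integrated out. Let a subscript $+$ denote a sum over categories. The marginal law of $(\kappa,\omega)$ is $Z(\psi)^b\exp(\psi^T\xi^\circ-\frac12\psi^T\Omega^\circ\psi)$ times a measure free of $\psi$, where
\begin{equation}\label{eq:collapsed}
\xi^\circ=\kappa-(b+\kappa_+)\frac{\omega}{\omega_+},\qquad
\Omega^\circ=\diag(\omega)-\frac{\omega\omega^T}{\omega_+}.
\end{equation}
We call this the collapsed form. It satisfies $0\preceq\Omega^\circ\preceq\diag(\omega)$. Since $|\kappa_k|\le h_k/2$, it also satisfies $\|\xi^\circ\|_1\le b+h_+$.

\section{The data-augmentation strategy}\label{sec:da}

\subsection{Main result}

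Let $y_i$ be a vector of multinomial counts with total $n_i\ge1$ and linear predictor $X_i\beta$, where $X_i$ is a $K\times d$ matrix. Let the prior be $\beta\sim\mathrm N(\beta_0,B)$. This covers category-specific coefficients, conditional logit models and random effects. A baseline category corresponds to a zero row of $X_i$. The sampler alternates
\begin{align*}
(c_i,\kappa_i,\omega_i\mid\beta)&\sim\MPG(n_i,X_i\beta),\quad\text{independently over }i,\\
(\beta\mid y,c,\kappa,\omega)&\sim\mathrm N(Vr,V),
\end{align*}
where
\[
V^{-1}=B^{-1}+\sum_iX_i^T\diag(\omega_i)X_i,\qquad r=B^{-1}\beta_0+\sum_iX_i^T(y_i+\kappa_i+c_i\omega_i).
\]
The collapsed sampler uses $\Omega_i^\circ$ and $\xi_i^\circ$ in place of $\diag(\omega_i)$ and $\kappa_i+c_i\omega_i$. The following theorem justifies the first sampler, and \eqref{eq:collapsed} justifies the second in the same way.

\begin{theorem}\label{thm:main}
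For every $K\ge2$ and $b>0$, the identity \eqref{eq:main} holds for all $a,\psi\in\R^K$. Moreover, if $\MPG(b,0)$ is weighted by the integrand in \eqref{eq:main} and renormalized, the result is $\MPG(b,\psi)$.
\end{theorem}

\begin{proof}
Divide \eqref{eq:density} by its value at $\psi=0$, where $Z=K$. This gives
\[
\frac{d\,\MPG(b,\psi)}{d\,\MPG(b,0)}=\frac{Z(\psi)^b}{K^b}\prod_k\exp\Big\{(\kappa_k+c\,\omega_k)\psi_k-\tfrac12\omega_k\psi_k^2\Big\},
\]
which is the second assertion. The left side has expectation one under $\MPG(b,0)$. Multiplying by $e^{a^T\psi}Z(\psi)^{-b}$ gives the first.
\end{proof}

Apply the theorem to observation $i$ with $a=y_i$ and $b=n_i$. We obtain a joint law for $\beta$ and the latent variables whose $\beta$-marginal is the posterior, and whose two conditionals are those displayed above. Suppose that each category has its own coefficient vector and that these vectors are independent a priori. Then $V$ is block diagonal, and the $K$ blocks can be drawn in parallel.

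\subsection{Existing data-augmentation schemes}

The exact conditionally Gaussian schemes that we know of update one category at a time. This is so for \citet{holmes}, for Section S6.3 of \citet{psw}, and for \citet{zens}. Write
\[
p_k=e^{\psi_k}/Z,\qquad \ell_k=\log\sum_{j\ne k}e^{\psi_j},\qquad \eta_k=\psi_k-\ell_k=\mathrm{logit}\,p_k .
\]
The update of \citet{psw} draws a $\PG(b,\eta_k)$ variable, with mean $b\,v(\eta_k)$. The offset $\ell_k$ is nonlinear in the other predictors, so the augmented likelihood is not jointly Gaussian. Gamma augmentation \citep{murray,fisher} does separate the categories, but leaves non-Gaussian factors of the form $\exp(-ue^{\psi_k})$.

Joint Gaussian updates have been obtained by changing the likelihood. Examples are stick breaking \citep{linderman}, the logistic-softmax link \citep{galy}, the one-vs-each approximation \citep{titsias,snell}, and the algebraic link of \citet{hamura}.

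Our construction draws on three earlier ideas. The softmax is the law of independent binary variables conditioned on a single success, a relation used for variational inference by \citet{wojnowicz}. Comparing all categories with a common threshold is the device behind the variational bound of \citet{bouchard}. Treating the rejections of a rejection sampler as latent variables is the method of \citet{rao}. With a fixed threshold, these ideas and \eqref{eq:psw} already give a Gaussian mixture, but not a usable one. It needs $b/A_c$ trials on average, which is unbounded in $\psi$ and equals $b\,2^K/K$ at $\psi=0$, $c=0$. The remedy is step 1 of Definition \ref{def:mpg}. It places $c$ near $\log Z$, and it does so with a density \eqref{eq:cm} that is itself a product of logistic terms.

\section{Simulating multinomial \Polya-Gamma random variables}\label{sec:sim}

\subsection{The sampler}

Definition \ref{def:mpg} is an algorithm. For integer $b$, step 2 amounts to running trials until $b$ are accepted and adding up the rejected ones. For other $b$, draw $N$ and run trials until $N$ are rejected. In both cases the expected number of trials given $c$ is $b/A_c$. For integer $b$, step 3 needs $h_+$ draws from distributions of the form $\PG(1,x)$, for which the exact sampler of \citet{psw} has uniformly bounded cost. For other $b$ it also needs one \Polya-Gamma draw of fractional shape per category, as in the binary case.

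\subsection{Analysis of acceptance rate}

\begin{proposition}\label{prop:cost}
Under $\MPG(b,\psi)$, for all $K$, $b$ and $\psi$:
\begin{enumerate}
\item $\E(1/A_c)\le4$. Hence the expected number of trials is at most $4b$, and $\E h_+\le K(4b+2)+2$.
\item $\E\omega_k\le\min\{b+1,\ (5b+7)/\log(1/p_k)\}$ for every $k$.
\item If $b\ge1$ and $p_k\le1/2$, then $\E\omega_k\le32\,b\,v(\eta_k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Sum \eqref{eq:cm} over $m$ and use Leibniz's rule. This shows that $u$ has density $u\,(\Phi^2)''(u)$. The function $\Phi$ is log-convex, so $(\Phi^2)''=2\Phi\Phi''+2(\Phi')^2\le4\Phi\Phi''$. Also $-\Phi'\le Z\Phi$ and $\Phi\le1/(1+uZ)$. By \eqref{eq:A}, for $x\ge0$,
\begin{equation}\label{eq:tail}
\E\big(A_c^{-1};\,uZ>x\big)\le\frac4Z\int_{x/Z}^\infty\Phi''(u)\,du\le4\Phi(x/Z)\le\frac4{1+x}.
\end{equation}
Taking $x=0$ proves the first part, because $\E(h_k\mid c,m)=b/A_c+2+m_k$ and $m_+=2$.

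For the second part, $\E\omega_k\le\E\{(b/A_c+4)\,v(\psi_k-c)\}$. This is at most $b+1$, since $v\le1/4$. Next put $D=\log(1/p_k)$, so that $\psi_k-c=\log(uZ)-D$. When $uZ\le e^{D/2}$ we have $v(\psi_k-c)\le1/D$. On the complement we use $v\le1/4$, the bound $b/A_c+4\le(b+4)/A_c$, and \eqref{eq:tail}. Thus
\[
\E\omega_k\le\frac{4b+4}D+(b+4)e^{-D/2}\le\frac{5b+7}D,
\]
as $De^{-D/2}\le2/e$.

For the third part, $p_k\le1/2$ gives $|\eta_k|\le D$, so $v(\eta_k)\ge1/(4+2D)$. Finally, $(4+2D)\min(2,12/D)\le32$.
\end{proof}

\section{Efficiency}\label{sec:eff}

\subsection{A lower bound for all Gaussian mixtures}

To compare \eqref{eq:main} with every possible competitor we need a general definition.

\begin{definition}
A \emph{Gaussian mixture} for a positive function $F$ on $\R^K$ is a measure $\mu$ on pairs $(\xi,\Omega)$, with $\xi\in\R^K$ and $\Omega$ positive semidefinite, such that
\[
F(\psi)=\int\exp\big(\xi^T\psi-\tfrac12\psi^T\Omega\psi\big)\,\mu(d\xi,d\Omega)\qquad\text{for all }\psi .
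\]
It is \emph{diagonal} if $\Omega$ is always diagonal. The normalized integrand is denoted $\mu_\psi$, and $\E_\psi$ is expectation under $\mu_\psi$.
\end{definition}

Any augmentation that makes the likelihood conditionally Gaussian yields such a mixture. The matrix $\E_\psi\Omega$ is the complete-data information. The smaller it is, the longer are the steps of the Gibbs sampler.

\begin{lemma}\label{lem:kl}
Let $\mu$ be a Gaussian mixture for a differentiable $F$, and suppose $\E_\psi(\delta^T\Omega\delta)<\infty$. Then
\[
\KL(\mu_\psi\,\|\,\mu_{\psi+\delta})=\tfrac12\E_\psi(\delta^T\Omega\delta)+\log F(\psi+\delta)-\log F(\psi)-\delta^T\nabla\log F(\psi).
\]
If $F$ is log-concave, this is at most $\frac12\E_\psi(\delta^T\Omega\delta)$.
\end{lemma}

\begin{proof}
Put $Y=\delta^T(\xi-\Omega\psi)$ and $Q=\delta^T\Omega\delta$, so that $F(\psi+t\delta)/F(\psi)=\E_\psi e^{tY-t^2Q/2}$. Since $\pm Y\le e^{\pm Y-Q/2}+Q/2$, the variable $Y$ is integrable. Jensen's inequality gives
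\[
\log F(\psi+t\delta)-\log F(\psi)\ge t\,\E_\psi Y-\tfrac12t^2\,\E_\psi Q
\]
for all real $t$, with equality at $t=0$. Hence $\E_\psi Y=\delta^T\nabla\log F(\psi)$. Now take the expectation of $\log(d\mu_\psi/d\mu_{\psi+\delta})=-Y+Q/2+\log F(\psi+\delta)-\log F(\psi)$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\mu$ be any Gaussian mixture for $Z^{-b}$, where $b>0$.
\begin{enumerate}
\item $\E_\psi\Omega_{kk}\ge b\,v(\eta_k)$ for all $\psi$ and $k$.
\item If $K=2$, equality holds for all $\psi$ and $k$ exactly when $\mu$ is the \Polya-Gamma mixture \eqref{eq:psw} in $x=\psi_1-\psi_2$.
\item If $K\ge3$, then for each $k$ the inequality is strict for Lebesgue-almost every $\psi$. Moreover, $\xi$ cannot be constant.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $\E_\psi\Omega_{kk}<\infty$. Suppose $\eta_k\ne0$ and take $\delta=-2\eta_ke_k$. Then $\log F(\psi+\delta)-\log F(\psi)=b\eta_k$ and $\partial_k\log F=-bp_k$. Since $2p_k-1=\tanh(\eta_k/2)$, Lemma \ref{lem:kl} gives
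\[
\KL(\mu_\psi\,\|\,\mu_{\psi+\delta})=2\eta_k^2\{\E_\psi\Omega_{kk}-b\,v(\eta_k)\}.
\]
This proves the first part when $\eta_k\ne0$. When $\eta_k=0$, take $\delta=te_k$ in the lemma and let $t\to0$.

If equality holds and $\eta_k\ne0$, then $\mu_\psi=\mu_{\psi+\delta}$. In the notation of the lemma this says $Y-Q/2=b\eta_k$, that is,
\begin{equation}\label{eq:rigid}
\xi_k+b/2-\sum_{j\ne k}\Omega_{kj}\psi_j=\Omega_{kk}\,\ell_k(\psi)\qquad\mu\text{-almost everywhere}.
\end{equation}
For $K=2$ we have $\ell_1=\psi_2$ and $\ell_2=\psi_1$. Varying $\psi$ forces $\xi_1=\xi_2=-b/2$ and $\Omega_{11}=\Omega_{22}=-\Omega_{12}$. Uniqueness of Laplace transforms then identifies $\mu$ with \eqref{eq:psw}, which does attain equality.

For $K\ge3$, let $\mathcal S$ be the set of $\psi$ with equality and $\eta_k\ne0$. By continuity and a countable dense subset of $\mathcal S$, almost every $(\xi,\Omega)$ satisfies \eqref{eq:rigid} on all of $\mathcal S$. By the first part, one such pair has $\Omega_{kk}>0$. So $\ell_k$ agrees with an affine function on $\mathcal S$. As $\ell_k$ is real-analytic and not affine, $\mathcal S$ is null. So is $\{\eta_k=0\}$.

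Lastly, if $\xi$ is constant then $e^{-\xi^T\psi}Z(\psi)^{-b}$ is even. Along $\psi=te_1$ this says that $(e^t+K-1)/(e^{-t}+K-1)=e^{\alpha t}$ for some $\alpha$. Letting $t\to\infty$ gives $\alpha=1$ and $K=2$.
\end{proof}

Thus the random linear term in \eqref{eq:main} is unavoidable. The quantity $v(\eta_k)$ is the curvature of the quadratic bound of \citet{jaakkola}, and the first part of the theorem is the mixture counterpart of the known sharpness of that bound \citep{deleeuw,durante,anceschi}.

\subsection{Attaining the bound}

By Proposition \ref{prop:cost}, the mixture \eqref{eq:main} has the optimal order for $b\ge1$, except possibly for a single category with $p_k$ close to one. It is natural to ask for the optimal order with no exceptions, and for all $b$. Define
\[
C^*(b)=\sup_{K\ge2}\ \inf_\mu\ \sup_{\psi,\,k}\ \frac{\E_\psi\Omega_{kk}}{b\,v(\eta_k)},
\]
where the infimum is over all Gaussian mixtures for $Z^{-b}$.

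\begin{theorem}\label{thm:sharp}
There are absolute constants $C_0,C_1,b_0>0$ with the following properties.
\begin{enumerate}
\item For every $K\ge2$ and $b>0$, there is a diagonal Gaussian mixture for $Z^{-b}$ such that $\E_\psi\Omega_{kk}\le C_0(1+b)\,v(\eta_k)$ for all $\psi$ and $k$. In particular, $1\le C^*(b)\le2C_0$ for $b\ge1$.
\item $C^*(b)\ge C_1\log(1/b)$ for $b<b_0$.
\end{enumerate}
Hence $C^*$ is bounded on a set of exponents if and only if that set is bounded away from zero.
\end{theorem}

The two parts are proved in Sections \ref{s:upper} and \ref{s:small}. For every multinomial likelihood, then, making all categories Gaussian at once costs only a constant factor in precision over treating them one at a time.

\subsection{Convergence of the Gibbs sampler}

\citet{choi} proved that the binary \Polya-Gamma sampler is uniformly ergodic. The property carries over.

\begin{proposition}
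The collapsed sampler of Section \ref{sec:da} is uniformly ergodic.
\end{proposition}

\begin{proof}
By \eqref{eq:collapsed} and Proposition \ref{prop:cost}, the expectations of $\|\xi_i^\circ\|_1$ and $\mathrm{tr}\,\Omega_i^\circ$ are bounded uniformly in $\beta$. By Markov's inequality, all the $(\xi_i^\circ,\Omega_i^\circ)$ lie in a fixed compact set with probability at least $1/2$. On that set, the Gaussian density of the next $\beta$ is bounded below on the unit ball by a positive constant. This is Doeblin's condition.
\end{proof}

For a rate we use the spectral gap, defined as one minus the norm of the transition operator of the $\beta$-chain on mean-zero functions in $L^2$ of the posterior.

\begin{proposition}\label{prop:gap}
Let $L(\beta)$ be a smooth log-concave likelihood with a Gaussian mixture $\mu$, and let the prior be $\mathrm N(\beta_0,B)$. Put $H=-\nabla^2\log L$ and $M(\beta)=\E_\beta\Omega$, and suppose that $M$ is locally bounded. If $\gamma>0$ and
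\[
B^{-1}+H(\beta)\succeq\gamma\{B^{-1}+M(\beta)\}\qquad\text{for all }\beta,
\]
then the two-block Gibbs sampler has spectral gap at least $\gamma$.
\end{proposition}

Let $\lambda$ be the largest eigenvalue of $B^{1/2}(\sum_in_iX_i^TX_i)B^{1/2}$. In the usual regression model, with the same covariates and independent copies of one prior for each category, $\lambda$ does not depend on $K$. Define
\[
\gamma^*(\lambda)=\inf_{x\in\R}\frac{1+\lambda\sigma'(x)}{1+\lambda v(x)} .
\]

\begin{corollary}\label{cor:gap}
As $\lambda\to\infty$, $\gamma^*(\lambda)\sim2\log\lambda/\lambda$. For every $\lambda>0$:
\begin{enumerate}
\item Both samplers of Section \ref{sec:da} have gap at least $1/(1+2\lambda)$, for all $K$ and all data.
\item The binary \Polya-Gamma sampler has gap at least $\gamma^*(\lambda)$, for all data.
\item Fix $K\ge2$ and any Gaussian mixture for $Z^{-1}$, applied separately to each single-trial observation. The infimum of the gap over problems with the given $\lambda$ is at most $\gamma^*(\lambda)$.
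\end{enumerate}
\end{corollary}

The proofs are in Section \ref{s:gap}. The last two parts show that $\gamma^*(\lambda)$ is exactly the worst-case gap of the binary \Polya-Gamma sampler, and that no other Gaussian mixture improves on it.

The closest earlier result is that of \citet{lee}. For the binary sampler with design matrix $X$, they bound the mixing time by a multiple of $\|X\|_{\mathrm{op}}^2\lambda_{\max}(B)$, a quantity that is at least $\lambda$. Our relaxation time is smaller by a logarithmic factor and has the sharp constant, although their bound depends more mildly on the initial distribution than a spectral gap alone would give. Slow mixing on imbalanced data was established by \citet{johndrow}. The proof of Proposition \ref{prop:gap} rests on the maximal-correlation description of the gap \citep{liu}. A Poincar\'e inequality is used to similar effect for Gaussian latent variables by \citet{chen}.

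\section{Discussion}\label{sec:disc}

The multinomial logit likelihood is conditionally Gaussian in all its predictors at once, with latent variables whose cost is linear in the number of categories. Methods built for Gaussian likelihoods can therefore be applied jointly across categories. For $K=2$ the original identity \eqref{eq:psw} remains the one to use, by Theorem \ref{thm:lower}. Our results are theoretical, and we have not compared running times with existing software.

Three questions remain open. The first is whether the order in Theorem \ref{thm:sharp} can be reached by a mixture that is as easy to simulate as Definition \ref{def:mpg}. The second is the growth of $C^*(b)$ as $b\to0$, which we locate only between the orders $\log(1/b)$ and $1/b$. The third is whether some mixture has worst-case gap of order $\log\lambda/\lambda$ uniformly in $K$. Corollary \ref{cor:gap} leaves a logarithmic factor there.

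\newpage
\appendix
\renewcommand{\thesection}{S\arabic{section}}
\noindent{\huge Technical Supplement}

\bigskip\noindent All constants implied by $O(\cdot)$ in Sections \ref{s:upper} and \ref{s:small} are absolute.

\section{Details of the mixture of optimal order}\label{s:upper}

We prove the first part of Theorem \ref{thm:sharp}. When one category dominates, the threshold should lie well inside the gap between that category and the rest. It must also be found without measuring either end of the gap accurately. We achieve this by balancing Brownian exit times, in a manner reminiscent of the LUCB rule for bandits \citep{lucb}.

\subsection{Exit times}

Let $W$ be a standard Brownian motion. Let $T$ be the exit time of $xt+W(t)$ from $(-\frac12,\frac12)$, with $S=1$ if the exit is at the top and $S=0$ otherwise. At $x=0$, the sign is symmetric and independent of $T$, and $T\sim\PG(1,0)$; see \citet{biane}. The likelihood ratio for drift $x$ is $e^{\pm x/2-x^2T/2}$. Hence $\bbP(S=1)=\sigma(x)$ and $T\sim\PG(1,x)$. We need two tail bounds:
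\begin{equation}\label{eq:exit}
\bbP(T>t)\le e^{1/t-|x|}\quad(t>0),\qquad \bbP(T\le t)\le2e^{-1/(32t)}\quad(|x|t\le\tfrac14).
\end{equation}
For the first, take $x\le0$ by symmetry. Then $T>t$ implies $W(t)-|x|t+\frac12>0$, and we apply Markov's inequality to $\exp\{(W(t)-|x|t+\frac12)/t\}$. For the second, $T\le t$ implies $\max_{r\le t}|W(r)|\ge\frac14$.

Now let $Y_j(t)=\psi_jt+W_j(t)$, for $j=1,\dots,K$, be independent. For each integer $c$, let $T_j(c)$ and $S_j(c)$ be the exit time and side of $Y_j(t)-ct$. The vector $S(c)$ is a trial at threshold $c$. Comparing paths gives a monotonicity property:
\begin{quote}
(M) If $S_j(c)=1$ and $c'<c$, or if $S_j(c)=0$ and $c'>c$, then $S_j(c')=S_j(c)$ and $T_j(c')\le T_j(c)$.
\end{quote}
There is also a bound uniform in $c$. If $T_k(c)>2i$, then $|Y_k(2i)-2Y_k(2i-1)+Y_k(2i-2)|<2$. These second differences are independent $\mathrm N(0,2)$ variables. Hence $\sup_cT_k(c)\le T^\circ$, where $T^\circ/2$ is a geometric variable whose law is free of $\psi$ and $K$.

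\subsection{The threshold}

Call $c$ \emph{low} if there are $i\ne j$ with $S_i(c)=1$ and $T_i(c)\le T_j(c)$. Two successes in $S(c)$ make $c$ low, and a low $c$ has at least one success.

If $c$ is low, witnessed by $(i,j)$, then so is every $c'<c$. Indeed $S_i(c')=1$ by (M). Either $S_j(c')=1$, which gives two successes, or (M) gives $T_i(c')\le T_i(c)\le T_j(c)\le T_j(c')$. The probability that $c$ is low tends to $1$ as $c\to-\infty$ and to $0$ as $c\to\infty$. We may therefore define $\hat c$ as the smallest integer that is not low.

The event $\{\hat c=c\}$ is determined by the paths $Y_j$ up to the stopping times $\tau_j(c)=\max\{T_j(c-1),T_j(c)\}$, which are almost surely finite for every drift. Apply Wald's likelihood ratio identity to each path, and let $\E^0$ denote expectation under zero drift. Then
\begin{equation}\label{eq:q}
q_c(\psi):=\bbP(\hat c=c)=\E^0\Big[\mathbf 1\{\hat c=c\}\prod_j\exp\big\{\psi_jY_j(\tau_j(c))-\tfrac12\psi_j^2\tau_j(c)\big\}\Big].
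\end{equation}
This is a diagonal Gaussian mixture for $q_c$.

\begin{lemma}\label{lem:threshold}
For all $\psi$ and $k$, we have $\alpha:=\E A_{\hat c}\ge1/96$ and
\[
\E\tau_k(\hat c)+\E v(\psi_k-\hat c)=O\big(v(\eta_k)\big).
\]
\end{lemma}

\begin{proof}
Let $z=z(c)=Ze^{-c}=\sum_jz_j$. The probability of at most one success in $S(c)$ is $\pi(c)=(1+z)\Phi$, so $A_c=\pi(c)\,z/(1+z)$. Let $c_+$ be the smallest integer with $z(c_+)\le1/4$. Let $c_-$ be the largest integer with $\pi(c_-)\le1/4$. Then
\[
\bbP(\hat c>c_+)=\bbP(c_+\text{ is low})\le\tfrac14,\qquad \bbP(\hat c\le c_-)=\bbP(c_-\text{ is not low})\le\tfrac14 .
\]
When $c_-<\hat c\le c_+$ we have $z(\hat c)>1/(4e)$ and $\pi(\hat c)>1/4$, so $A_{\hat c}>1/48$. This proves the bound on $\alpha$.

Put $D=|\eta_k|$. For $D<16$, the second claim follows from $\tau_k\le T^\circ$ and $v\le1/4$. Let $D\ge16$ and $t=2/D$. Choose an integer $c_k$ between $\psi_k$ and $\ell_k$ with $D/16\le|c_k-\psi_k|\le D/8$. In the rest of the proof, $S_j$, $T_j$, $z_j$ and $z$ are evaluated at $c_k$. By \eqref{eq:exit}, outside an event of probability $O(e^{-D/64})$, we have $T_k>t$ and path $k$ exits on the side of its drift.

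Suppose $\eta_k=D$. Then $\sum_{j\ne k}z_j\le e^{-7D/8}$. By \eqref{eq:exit}, the probability that some $j\ne k$ has $S_j=1$ or $T_j>t$ is at most $(1+e^{D/2})e^{-7D/8}$. Outside these events $c_k$ is not low, so $\hat c\le c_k<\psi_k$.

Suppose $\eta_k=-D$. Then $z\ge e^{7D/8}$. If some $i$ has $z_i\ge e^{3D/4}$, then $S_i=1$ and $T_i\le t$ except with probability $O(e^{-D/4})$. Together with $T_k>t$, this makes $c_k$ low. Otherwise $z-\max_jz_j\ge e^{3D/4}$, and
\[
1/\Phi\ge\sum_{i<j}z_iz_j\ge\tfrac12z\,(z-\max_jz_j).
\]
Hence $\pi(c_k)\le4e^{-3D/4}$, and $c_k$ is low except with this probability. When $c_k$ is low, $\hat c-1\ge c_k>\psi_k$.

In both cases, outside an event of probability $O(e^{-D/64})$, property (M) gives $\tau_k(\hat c)\le T_k(c_k)$, and also $v(\psi_k-\hat c)\le v(\psi_k-c_k)$. Moreover $\E T_k(c_k)=v(\psi_k-c_k)\le8/D$. On the exceptional event use $v\le1/4$, $\tau_k\le T^\circ$ and the Cauchy--Schwarz inequality. The total is $O(1/D+e^{-D/128})$, which is $O(v(\eta_k))$ by \eqref{eq:v}.
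\end{proof}

\subsection{The mixture}

For a function $F$ with a given Gaussian mixture, write $\cD_kF(\psi)=F(\psi)\,\E_\psi\Omega_{kk}$. Sums of mixing measures represent sums of functions, and convolutions represent products. Both operations preserve diagonality. Under them, $\cD_k$ is additive and obeys the product rule. All terms below are nonnegative, so infinite sums cause no difficulty.

Put $v_c=v(\psi_k-c)$. By \eqref{eq:q}, $\cD_kq_c=\E\{\tau_k(c);\hat c=c\}$. Both $A_c$ and $1-A_c$ are sums of terms $\prod_jz_j^{\epsilon_j}/(1+z_j)$. So \eqref{eq:psw} gives them diagonal mixtures with
\[
\cD_kA_c=A_cv_c,\qquad \cD_k(1-A_c)=(1-A_c)v_c .
\]
By \eqref{eq:A} and the negative binomial series, for each $c$ the function $Z^{-b}$ equals
\[
F_c:=e^{-bc}\,\Phi^b\sum_{n\ge0}\frac{\Gamma(b+n)}{\Gamma(b)\,n!}(1-A_c)^n .
\]
Applying \eqref{eq:psw} to $\Phi^b$ as well, we get a diagonal mixture for $F_c$ with $\cD_kF_c=Z^{-b}\,b\,v_c/A_c$.

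Let $\rho=\sum_cq_c(1-A_c)=1-\alpha$. The mixture we want is the one given by
\[
Z^{-b}=\Big(\sum_{n\ge0}\rho^n\Big)\sum_cq_cA_cF_c .
\]
In words, thresholds are proposed until one passes a fresh trial, and $F_c$ is then used at that threshold. Since $\cD_k\sum_n\rho^n=\alpha^{-2}\cD_k\rho$, the product rule gives
\begin{align*}
\E_\psi\Omega_{kk}&=\frac1\alpha\sum_c\Big\{(1-A_c)(\cD_kq_c+q_cv_c)+A_c(\cD_kq_c+q_cv_c)+b\,q_cv_c\Big\}\\
&=\frac1\alpha\Big\{\E\tau_k(\hat c)+(1+b)\,\E v(\psi_k-\hat c)\Big\}.
\end{align*}
Lemma \ref{lem:threshold} completes the proof. \qed

\section{The obstruction for small exponents}\label{s:small}

We prove the second part of Theorem \ref{thm:sharp}. Let $h=1/b$ be large and $K=\lceil e^h\rceil$. Suppose a Gaussian mixture for $F=Z^{-b}$ satisfies $\E_\psi\Omega_{kk}\le R\,b\,v(\eta_k)$ for all $\psi$ and $k$. Theorem \ref{thm:lower} gives $R\ge1$. We must show that $R$ is at least a constant times $\log h$, so we may assume $R\le\sqrt h$.

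The idea is that raising one predictor to $2h$ lowers $F$ by a constant factor at $\psi=0$, but has almost no effect once another predictor stands at $3h$. This lets the latent variables distinguish the two base points too well.

\paragraph{Step 1: smoothing.} Let $\zeta\sim\mathrm N(0,bI)$ and $\tilde F(\psi)=\E F(\psi+\zeta)$. This function is smooth, and it is log-concave because convolution preserves log-concavity. Averaging a Gaussian kernel over $\zeta$ gives a multiple of a Gaussian kernel with precision $\tilde\Omega=\Omega(I+b\Omega)^{-1}$. So $\tilde F$ has a mixture $\tilde\mu$ with $\tilde\Omega\preceq\Omega$ and $\tilde\Omega\preceq hI$.

Let $U=\max_k|\zeta_k|$. From $\bbP(U>x)\le2Ke^{-hx^2/2}$ we get $\E e^{2U}=O(1)$. Shifting by $\zeta$ changes $\log F$ by at most $bU$. It changes $\eta_k$ by at most $2U$, and so multiplies $v(\eta_k)$ by at most $2(1+U)$, by \eqref{eq:v}. It follows that, uniformly in $\psi$,
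\[
\frac{\tilde F(\psi)}{F(\psi)}=1+O(b),\qquad
\tilde\E_\psi\tilde\Omega_{kk}\le\frac{\E\{F(\psi+\zeta)\,\E_{\psi+\zeta}\Omega_{kk}\}}{\tilde F(\psi)}=O\big(R\,b\,v(\eta_k)\big).
\]
By Lemma \ref{lem:kl},
\begin{equation}\label{eq:klR}
\KL(\tilde\mu_\psi\,\|\,\tilde\mu_{\psi+te_k})=O(R)\qquad\text{whenever }|t|\le3h\text{ and }|\eta_k(\psi)|\ge h/2 .
\end{equation}
From now on $(\xi,\Omega)$ denotes the variables of $\tilde\mu$. Each column of $\Omega$ has Euclidean norm at most $h$, so
\begin{equation}\label{eq:offdiag}
\frac1{K-1}\sum_{i<K}|\Omega_{ij}|\le\frac h{\sqrt{K-1}}\qquad\text{for every }j .
\end{equation}

\paragraph{Step 2: a test statistic.} Let $P=\tilde\mu_0$ and $P^*=\tilde\mu_{3he_K}$, with expectations $\E$ and $\E^*$. For $i<K$, put
\[
f_i=\exp(2h\xi_i-2h^2\Omega_{ii}),\qquad f_i^*=f_i\,e^{-6h^2\Omega_{iK}} .
\]
These are the factors by which the kernel changes when $2he_i$ is added to $0$ and to $3he_K$, respectively. Evaluating the corresponding ratios of $\tilde F$ gives, for distinct $i,j<K$,
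\[
\E f_i=e^{-1}+O(b),\qquad \E^*f_i^*=1+O(b),\qquad \E^*\big(f_i^*f_j^*e^{-4h^2\Omega_{ij}}\big)=1+O(b).
\]
Let $J=K^{1/8}$ and $g_i=\min(f_i^*,J)$, and let $\bar g$ be the average of $g_1,\dots,g_{K-1}$. If $0\le g\le\min(fe^x,J')$, then $g=ge^{-x}+g(1-e^{-x})\le f+J'|x|$. Apply this to $g_i$ with $J'=J$, and to $g_ig_j$ with $J'=J^2$. With \eqref{eq:offdiag} we obtain
\begin{align*}
\E\bar g&\le e^{-1}+O(b)+O(Jh^3K^{-1/2})\le0.4,\\
\E^*\bar g^2&\le1+O(b)+O(J^2h^3K^{-1/2})+\frac{J^2}{K-1}=1+O(b).
\end{align*}

For a lower bound on $\E^*\bar g$, let $P_i^*=\tilde\mu_{3he_K+2he_i}$ and $Q_i=dP_i^*/dP^*=f_i^*/\E^*f_i^*$. At the point $3he_K+2he_i$ we have $\eta_i\le-h$, so \eqref{eq:klR} gives $\KL(P_i^*\|P^*)=O(R)$. Since $-y\log y\le1/e$, the positive part of $\log Q_i$ also has mean $O(R)$ under $P_i^*$. On $\{f_i^*>J\}$ we have $\log Q_i\ge h/9$. Hence $P_i^*(f_i^*>J)=O(Rb)$, and
\[
\E^*g_i\ge(\E^*f_i^*)\,P_i^*(f_i^*\le J)\ge1-O(Rb).
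\]
Therefore $\E^*(1-\bar g)^2=O(Rb)$.

\paragraph{Step 3: conclusion.} Let $\mathcal E=\{\bar g\le0.8\}$. Markov's inequality gives $P(\mathcal E)\ge1/2$ and $P^*(\mathcal E)=O(Rb)=O(h^{-1/2})$. By the data-processing inequality,
\[
\KL(P\,\|\,P^*)\ge P(\mathcal E)\log\frac1{P^*(\mathcal E)}-\log2\ge\tfrac14\log h-O(1).
\]
But $|\eta_K(0)|=\log(K-1)\ge h/2$, so the left side is $O(R)$ by \eqref{eq:klR}. Thus $R\ge C_1\log h$ for large $h$. \qed

\section{Spectral gaps}\label{s:gap}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
Let $g$ be a bounded function of the latent variables and put $\phi(\beta)=\E_\beta g$. By Lemma \ref{lem:kl} and Pinsker's inequality, $\beta\mapsto\mu_\beta$ is locally Lipschitz in total variation. So $\phi$ is locally Lipschitz and $\Var_\beta\,g$ is continuous.

Fix a point $\beta$ at which $\phi$ is differentiable, and let $\beta'=\beta-\varepsilon w$. Lemma \ref{lem:kl} gives $\KL(\mu_\beta\|\mu_{\beta'})=\frac12\varepsilon^2w^T(M-H)w+o(\varepsilon^2)$. Insert this in the entropy inequality
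\[
\varepsilon t\,\phi(\beta)\le\KL(\mu_\beta\,\|\,\mu_{\beta'})+\log\E_{\beta'}e^{\varepsilon tg}
\]
and expand to second order in $\varepsilon$. We get $t\,w^T\nabla\phi\le\frac12w^T(M-H)w+\frac12t^2\Var_\beta\,g$ for all real $t$. This is the Cram\'er--Rao inequality
\[
(w^T\nabla\phi)^2\le w^T(M-H)w\;\Var_\beta\,g .
\]
Let $\Sigma=(B^{-1}+H)^{-1}$. By hypothesis, $M-H\preceq(\gamma^{-1}-1)\Sigma^{-1}$. Taking $w=\Sigma\nabla\phi$ gives $\nabla\phi^T\Sigma\nabla\phi\le(\gamma^{-1}-1)\Var_\beta\,g$.

The inequality of \citet{bl} states that, under a density proportional to $e^{-\mathcal U}$ with $\nabla^2\mathcal U\succ0$, a bounded locally Lipschitz $\phi$ has $\Var\,\phi\le\E\{\nabla\phi^T(\nabla^2\mathcal U)^{-1}\nabla\phi\}$. For the posterior, $(\nabla^2\mathcal U)^{-1}=\Sigma$. Hence
\[
\Var\,\phi\le(\gamma^{-1}-1)\,\E\,\Var_\beta\,g=(\gamma^{-1}-1)(\Var\,g-\Var\,\phi),
\]
that is, $\Var\,\phi\le(1-\gamma)\Var\,g$. Bounded functions are dense, so the map $g\mapsto\phi$ has squared norm at most $1-\gamma$ on mean-zero functions. The transition operator of the $\beta$-chain is this map composed with its adjoint.
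\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
At $x=\log\lambda+\log\log\lambda$, the ratio defining $\gamma^*$ is $(2+o(1))\log\lambda/\lambda$. Fix $\varepsilon\in(0,1)$. For $|x|\le(1-\varepsilon)\log\lambda$ the ratio is at least $\lambda^\varepsilon/(4+\lambda)$, because $\sigma'(x)\ge e^{-|x|}/4$. For all other $x$ it is at least $[1+\lambda/\{2(1-\varepsilon)\log\lambda\}]^{-1}$. This proves the asymptotic formula.

For the first part, Proposition \ref{prop:cost} gives $M\preceq\sum_i(n_i+1)X_i^TX_i\preceq2\lambda B^{-1}$ for both samplers. Since $H\succeq0$, Proposition \ref{prop:gap} applies with $\gamma=1/(1+2\lambda)$.

For the second part, the rows of $X_i$ are $x_i^T$ and $0$. Then $H=\sum_in_i\sigma'(x_i^T\beta)x_ix_i^T$, $M=\sum_in_iv(x_i^T\beta)x_ix_i^T$ and $B^{-1}\succeq\lambda^{-1}\sum_in_ix_ix_i^T$. With $\gamma=\gamma^*(\lambda)\le1$,
\[
B^{-1}+H-\gamma(B^{-1}+M)\succeq\sum_in_i\Big\{\frac{1-\gamma}\lambda+\sigma'(x_i^T\beta)-\gamma\,v(x_i^T\beta)\Big\}x_ix_i^T\succeq0 .
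\]

For the third part, fix $x\in\R$. Take $d=1$, $B=\lambda/n$, and $n$ single-trial observations with $X_i=e_1$. Choose the prior mean so that the posterior mode is $\beta^*=x+\log(K-1)$, where $\eta_1=x$. The negative log posterior has second derivative $\mathcal U''=n\{\lambda^{-1}+\sigma'(\eta_1)\}$. So $\beta\to\beta^*$ in posterior probability as $n\to\infty$. From $\Var\,\beta\ge1/\E\,\mathcal U''$ we get
\[
\liminf_n\,n\,\Var\,\beta\ge\{\lambda^{-1}+\sigma'(x)\}^{-1}.
\]
Given the latent variables, $\beta$ has variance $(n/\lambda+\sum_i\Omega_{i,11})^{-1}$. Fix $t>0$. Given $\beta$, the average of the $\min(\Omega_{i,11},t)$ has variance at most $t^2/n$, and its mean is continuous in $\beta$ by Scheff\'e's lemma. This average therefore converges in probability to $\E_{\beta^*e_1}\min(\Omega_{11},t)$. Letting $t\to\infty$ and using Theorem \ref{thm:lower},
\[
\limsup_n\,n\,\E\,\Var(\beta\mid\text{latent variables})\le\{\lambda^{-1}+v(x)\}^{-1}.
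\]
Taking $\beta$ itself as a test function shows that the gap is at most $\E\,\Var(\beta\mid\text{latent variables})/\Var\,\beta$. Its upper limit is thus at most $\{1+\lambda\sigma'(x)\}/\{1+\lambda v(x)\}$, and $x$ was arbitrary.
\end{proof}

\end{document}
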